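# Where and when boundary conditions are lost for fully nonlinear parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=F(D^2u)+f(Du)$ with zero Dirichlet data, where $F$ is uniformly elliptic and $f(\xi)$ is comparable to a nondecreasing function $g(|\xi|)$. Loss of the boundary condition is possible if and only if $\int^\infty s\,ds/g(s)<\infty$. In that case a weighted supremum norm of the initial datum decides, up to a constant factor, whether it occurs. For convex $g$ we bound the boundary values from both sides by Hopf–Lax formulas, and we show that every relatively open subset of the boundary is a loss set. We also find the time of final recovery of the boundary condition, up to an additive constant independent of the datum.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded domain, $d=\operatorname{dist}(\cdot,\partial\Omega)$ and $\ell=\operatorname{diam}\Omega$. Consider
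$$
u_t=F(D^2u)+f(Du)\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad u(\cdot,0)=u_0. \tag{1}
$$
Throughout, $u_0\in C(\overline\Omega)$ is nonnegative and vanishes on $\partial\Omega$, and $f\ge0$ is continuous. We assume $F(0)=0$ and
$$\mathcal M^-(X-Y)\le F(X)-F(Y)\le\mathcal M^+(X-Y),$$
where $\mathcal M^\pm$ are Pucci's operators with constants $0<\lambda\le\Lambda$.

### 1.1. Known results

Under structural conditions, Barles and Da Lio [BD] proved that (1) has a unique global continuous solution when the boundary condition is understood in the viscosity sense.

Quaas and Rodríguez [QR] proved that this solution can become positive on $\partial\Omega$.

- For $F=\mathcal M^-$, $f=|\xi|^p$, $p>2$, and radial data in the unit ball, this happens when $\int_\delta^{1-\delta}u_0(r)\,dr$ is large.
- For general $F$ it happens for *some* datum, provided $f(\xi)\ge|\xi|^2h(|\xi|)$ and $\int^\infty ds/(sh(s))<\infty$. As in Souplet's gradient blow-up theorem [S], they also require that $h$ be nondecreasing, that $s^2h(s)$ be convex, and that $h(yz)\le C(h(y)+h(z))$ for large $y,z$.

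To my knowledge these are still the best criteria for fully nonlinear $F$. More is known for $u_t=\Delta u+|Du|^p$ with $p>2$.

- Porretta and Souplet [PS1] showed that the loss set is $\varepsilon$-dense in $\partial\Omega$ if $\int u_0\varphi_1\ge M(\varepsilon)$, where $\varphi_1$ is the first eigenfunction. They constructed data whose loss set is $\partial\Omega$, or approximates a given open set.
- Filippucci, Pucci and Souplet [FPS] proved that gradient blow-up without loss is a threshold phenomenon.
- Porretta and Zuazua [PZ] proved that the boundary condition holds again for $t\ge K\|u_0\|_\infty$. Local rates of loss and recovery in one dimension are in [PS2, MS].
- Chabi and Souplet [ChS] proved an interior Li–Yau inequality for classical solutions. They deduced the optimal bound $u\le C(x_n^{1-\beta}+x_n^{1+\beta}|t|^{-\beta})$, $\beta=1/(p-1)$, for ancient solutions vanishing on the boundary of a half-space. See also [Ch].

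### 1.2. Setting

Let $g:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and positive on $(0,\infty)$, with $g(s)=O(s)$ as $s\to0$. We use the following hypotheses, where $\kappa\ge1$:
$$
\text{(I)}\ \ \int_1^\infty\frac{s\,ds}{g(s)}<\infty,\qquad
(f_-)\ \ f(\xi)\ge g(|\xi|),\qquad
(f_+)\ \ f(\xi)\le\kappa\big(g(|\xi|)+|\xi|\big).
$$
Condition (I) says that the Bernstein–Nagumo condition fails.

These hypotheses are more general than those of [BD], so we work with the minimal solution. An *upper function* is a bounded lower semicontinuous (lsc) function $v:\Omega\times[0,T)\to[0,\infty)$, for some $T>0$, which is a viscosity supersolution of the equation for $t>0$ and satisfies $v(\cdot,0)\ge u_0$. One example is $\max u_0+f(0)t$. Set
$$u(x,t)=\inf\{v(x,t):\ v\text{ is an upper function defined at }(x,t)\}.$$
On $\overline\Omega\times(0,\infty)$, let $u_*$ and $u^*$ be the lower and upper limits of $u$ from $\Omega\times(0,\infty)$. The *loss set* is
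$$\mathcal L(u_0)=\{x\in\partial\Omega:\ u^*(x,t)>0\text{ for some }t>0\}.$$

The function $u$ is Perron's solution of (1), and it agrees with the usual notions. Indeed, an upper function extended by $0$ to $\partial\Omega$ is a supersolution of the boundary value problem, and a continuous solution is itself an upper function. This has two consequences.

- Whenever the comparison theorem of [BD] applies, as in [QR, PS1], $u_*=u^*$ is the solution considered there.
- If (1) has a continuous viscosity solution on $[0,T)$ attaining the boundary data pointwise, it equals $u$, by [CIL, Theorem 8.2]. So loss at time $t$ excludes such a solution with $T>t$.

Under (I) we attach several functions to $g$. Let $U$ be the singular profile defined by $U''=-g(U')$, $U(0)=0$, $U'(0+)=\infty$. Explicitly,
$$z=\int_{U'(z)}^\infty\frac{d\sigma}{g(\sigma)},\qquad U(z)=\int_{U'(z)}^\infty\frac{\sigma\,d\sigma}{g(\sigma)} .$$
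For $q\ge0$ and $m>0$ put
$$L(q)=\sup_{s\ge0}\,(qs-g(s)),\qquad R(m)=\int_0^\infty\frac{d\sigma}{g(\sigma)+m},\qquad H(m)=\int_0^\infty\frac{\sigma\,d\sigma}{g(\sigma)+m}.$$
Define $m(t)$, $r(t)$ and $\Theta(t)$ by
$$\int_{m(t)}^\infty\frac{|H'(\mu)|}{\mu}\,d\mu=t,\qquad r(t)=R(m(t)),\qquad\Theta(t)=H(m(t)).$$
Section 2 shows that these functions are well defined. Finally, for $\eta>0$ let
$$K_\eta(z,t)=\eta\,\big(\Theta(t)+t\big)+t\,L\big(\eta|z|/t\big).$$

For $g(s)=s^p$, put $\alpha=\frac{p-2}{p-1}$ and $p'=\frac p{p-1}$. Then $U(z)$, $r(t)$, $\Theta(t)$ are constant multiples of $z^\alpha$, $t^{1/2}$, $t^{\alpha/2}$, and
$$K_\eta(z,t)\asymp t^{\alpha/2}+t+|z|^{p'}t^{1-p'}.$$

### 1.3. Results

All constants below are independent of $u_0$.

**Theorem 1 (criterion for loss).**

**(a)** Assume (I) and $(f_-)$, and put $a=3nΛ$. If
$$u_0(y)>5a\,U\big(d(y)/a\big)$$
at a single point $y\in\Omega$, then $u^*(x,t_y)>0$ at every boundary point $x$ nearest to $y$, where $t_y=6a\,r^{-1}(d(y)/a)$. In particular,
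$$\sup_\Omega\frac{u_0}{U(d)}>\max\{15n\Lambda,5\}\quad\Longrightarrow\quad\mathcal L(u_0)\ne\emptyset .$$

**(b)** Assume (I), $(f_+)$ and a uniform exterior sphere condition. There is $c>0$ such that $\sup_\Omega u_0/U(d)\le c$ implies $\mathcal L(u_0)=\emptyset$.

**(c)** Assume $(f_+)$ and a uniform exterior sphere condition. If (I) fails, then $\mathcal L(u_0)=\emptyset$ for every $u_0$.

In the remaining statements $\Omega$ is of class $C^{1,1}$, as in [QR], and (I) holds.

**Theorem 2 (Hopf–Lax bounds for the boundary values).** Assume $(f_-)$, $(f_+)$, and that $g$ is convex. There are constants $0<c\le1\le C$ such that, for all $x\in\partial\Omega$ and $t>0$,
$$
\max_{y\in\overline\Omega}\big[u_0(y)-K_C(x-y,t)\big]_+\le u_*(x,t)\le u^*(x,t)\le\max_{y\in\overline\Omega}\big[u_0(y)-K_c(x-y,t)\big]_+ .
$$
The lower bound needs neither $(f_+)$ nor convexity.

Call $\mu$ *admissible* if $-F(D^2\varphi)-f(D\varphi)\ge\mu$ holds in $\Omega$, in the viscosity sense, for some bounded lsc $\varphi$. Let $\mu_*$ be the supremum of the admissible numbers. It plays the role of the state-constraint ergodic constant of [T, B].

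**Theorem 3 (total loss and recovery).** Assume $(f_-)$ and $f(\xi)=O(|\xi|)$ as $\xi\to0$. Then $0<\mu_*<\infty$. There is $C$ such that, for every $u_0$, with $M=\max u_0$:

1. $|u(x,t)-(M-\mu_*t)_+|\le C$ for $x\in\Omega$ and $t\ge1$;
2. $u_*(\cdot,t)>0$ on all of $\partial\Omega$ for $1\le t\le M/\mu_*-C$;
3. $u(x,t)\le d(x)$ for $t\ge M/\mu_*+C$.

Thus the boundary condition is finally recovered at time $M/\mu_*+O(1)$, whatever the shape of $u_0$.

**Corollary 4.** Under the hypotheses of Theorem 2 the following hold.

1. There are $c',C'>0$ with the following property. A point $x\in\partial\Omega$ belongs to $\mathcal L(u_0)$ if $\sup_{y\in\Omega}u_0(y)/U(|x-y|)>C'$, and does not if this supremum is at most $c'$.
2. Every relatively open subset of $\partial\Omega$ equals $\mathcal L(u_0)$ for some $u_0$. In the setting of [BD], the loss sets are therefore exactly the relatively open sets.
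3. Let $g(s)=s^p$ and $u_0=A\phi$, where $\phi\asymp d^k$ and $k>\alpha$. The first time of loss satisfies
$$T_{\rm loss}(A\phi)\asymp A^{-2/(\min\{k,p'\}-\alpha)}\qquad\text{as }A\to\infty.$$

### 1.4. What is new

Theorem 1(a) contains both loss theorems of [QR]. It replaces the integral condition by an explicit condition at one point, which is optimal up to a constant by (b). It needs no symmetry and no regularity of $\Omega$. It also replaces all three structural conditions on $h$ by monotonicity of $g$, which cannot be dropped (Section 4). Part (c) is the classical Bernstein–Nagumo barrier argument, included to complete the dichotomy.

To my knowledge, the two-sided estimate of Theorem 2, the uniform asymptotics of Theorem 3 and Corollary 4 are new even for $u_t=\Delta u+|Du|^p$. I do not determine the optimal constants in Theorems 1 and 2. The data in Corollary 4(2) are only continuous, whereas the approximate result of [PS1] uses $C^1$ data.

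Barriers with infinite slope on a sphere come from Capuzzo Dolcetta, Leoni and Porretta [CLP] and Barles [B]. For powers, interior estimates related to Proposition 7 below appear in [CaS, ChS]. The new tool is inequality (5). It lets such barriers expand in time at a cost controlled by the integral in (I) alone, and it is used for both bounds in Theorem 2.

## 2. One-dimensional profiles

Assume (I). Monotonicity gives $s^2/g(s)\le\frac83\int_{s/2}^s\sigma\,d\sigma/g(\sigma)$, so
$$g(s)/s^2\to\infty\qquad\text{as }s\to\infty. \tag{2}$$
Hence $L$ is finite, convex and nondecreasing, with $L(0)=0$. Since $\int_0^1d\sigma/g=\infty$, the function $U$ is defined on $[0,\infty)$. It is increasing and concave.

The functions $R$ and $H$ are smooth and decreasing, they vanish at infinity, and $R(0+)=\infty$. The integral $\int_m^\infty|H'(\mu)|\mu^{-1}d\mu$ is at most $H(m)/m$. It diverges as $m\to0$, because $|H'|$ is positive and decreasing. So $m(\cdot)$ is a smooth decreasing bijection of $(0,\infty)$, and
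$$\Theta'=m,\qquad r'=\frac{m|R'(m)|}{|H'(m)|}.$$
Set $\Theta(0)=r(0)=0$. Then $r$ is an increasing bijection of $[0,\infty)$, $\Theta$ is increasing and concave, and $t\,m(t)\le\Theta(t)$.

For a fixed $m>0$ define
$$P_m(s)=\int_0^s\frac{s-\sigma}{g(\sigma)+m}\,d\sigma,\qquad\psi_m(z)=\sup_{s\ge0}\,\big(zs-P_m(s)\big),\quad0\le z\le R(m).$$
The derivative $P_m'(s)=\int_0^sd\sigma/(g+m)$ maps $[0,\infty)$ increasingly onto $[0,R(m))$, and $\psi_m'$ is its inverse. Thus
$$\psi_m(0)=\psi_m'(0)=0,\qquad \psi_m'(R(m)-)=\infty,\qquad \psi_m(R(m))=H(m).$$

**Lemma 5.** Let $0\le z<R(m)$ and $s=\psi_m'(z)$. Then
$$\psi_m''(z)=g(s)+m,\qquad s\le z\,(g(s)+m),\qquad0\le\partial_m\psi_m(z)\le s\,|R'(m)|. \tag{3}$$
The function $\psi_m(z)$ is jointly continuous on $\{0\le z\le R(m)\}$. Moreover, for all $t>0$ and $s\ge0$,
$$\Theta(t)\le U(r(t)), \tag{4}$$
$$s\,r'(t)\le2\big(g(s)+m(t)\big), \tag{5}$$
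$$s\,r(t)\le2t\,g(s)+2\Theta(t). \tag{6}$$

*Proof.* The first two statements in (3) follow from $z=P_m'(s)$ and the monotonicity of $g$. Put $Q(\sigma)=(g(\sigma)+m)^{-2}$, so that $|R'|=\int_0^\infty Q$ and $|H'|=\int_0^\infty\sigma Q$. Then
$$\partial_m\psi_m(z)=-\partial_mP_m(s)=\int_0^s(s-\sigma)Q(\sigma)\,d\sigma,$$
which gives the third.

Next, $R(m)-z\le\int_s^\infty d\sigma/g$, so $\psi_m'(z)\le U'(R(m)-z)$. Integrating,
$$0\le H(m)-\psi_m(z)\le U(R(m)-z).$$
This gives joint continuity at $z=R(m)$. Taking $z=0$ gives (4).

Since $Q$ is nonincreasing and $Q\le m^{-2}$, we have
$$s^2Q(s)\le2\int_0^s\sigma Q\,d\sigma\le2|H'|$$
and
$$m^2|R'|^2=2m^2\int_0^\infty Q(\sigma)\int_0^\sigma Q(\sigma')\,d\sigma'\,d\sigma\le2|H'|.$$
Multiplying and taking square roots gives $s\,m|R'|\le2|H'|\,(g(s)+m)$. This is (5). Integrating (5) in $t$ gives (6). ∎

By (3), the function $x\mapsto\psi_m(|x|)$ is $C^2$ in $\{|x|<R(m)\}$, and its Hessian lies between $0$ and $(g(s)+m)I$.

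## 3. Lower bounds

We use the following standard fact.

**(V)** Let $v$ be a supersolution near $(x_0,t_0)$. Let $\phi$ be $C^{2,1}$ for $t\le t_0$, and let $v-\phi$ have a local minimum at $(x_0,t_0)$ relative to $\{t\le t_0\}$. Then $\phi_t\ge F(D^2\phi)+f(D\phi)$ at that point.

To see this, extend $\phi$ past $t_0$ and make the minimum strict. Then test $v$ with $\phi-j(t-t_0)_+^2$ and let $j\to\infty$.

In this section (I) and $(f_-)$ hold, $a=3n\Lambda$ and $b=6a$. We let $v$ be any bounded lsc function on $\Omega\times[0,T')$ that is a supersolution for $t>0$.

**Lemma 6 (moving ball).** Let $0<T<T'$. Let $\gamma:[0,T]\to\Omega$ and $\theta:[0,T]\to[0,\infty)$ be continuous, and piecewise $C^1$ on $(0,T]$. Assume $\theta(0)=0$, $\theta>0$ on $(0,T]$, and $0\le\theta'\le1/b$. Suppose that the closed balls $B_t=\overline B\big(\gamma(t),a\,r(\theta(t))\big)$ lie in $\Omega$. Then, for $x\in B_T$,
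$$v(x,T)\ge v(\gamma(0),0)-a\,\Theta(\theta(T))-\int_0^T\Big[\tfrac23m(\theta)+\tfrac13L(3|\gamma'|)\Big]dt .$$

*Proof.* We may assume the integral is finite. Let $J(t)$ be the same integral over $(0,t)$, and fix $\varepsilon>0$. On the compact set $\Sigma=\{(x,t):0\le t\le T,\ x\in B_t\}$ define
$$W(x,t)=a\,\psi_{m(\theta(t))}\big(|x-\gamma(t)|/a\big)+J(t)+\varepsilon t,\qquad W(\gamma(0),0)=0.$$
The first term lies in $[0,a\Theta(\theta(t))]$, so $W$ is continuous on $\Sigma$.

For $t>0$ and $x$ interior to $B_t$, write $s=|DW|$ and $m=m(\theta(t))$. By (3), (5) and the definition of $L$,
$$
\begin{aligned}
W_t&\ge-a\theta'\,s\,r'(\theta)-s|\gamma'|+J'+\varepsilon\\
&\ge-\tfrac13\big(g(s)+m\big)-\tfrac13g(s)+\tfrac23m+\varepsilon .
\end{aligned}
$$
At break points we use left derivatives. Also $D^2W\ge0$ and $\Lambda\Delta W\le\frac13(g(s)+m)$. Since $F(-D^2W)\ge-\Lambda\Delta W$, we obtain
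$$W_t+F(-D^2W)+f(-DW)\ge W_t-\Lambda\Delta W+g(s)\ge\varepsilon. \tag{7}$$

Choose a compact set $E\subset\Omega$ whose interior contains $\bigcup_tB_t$, and put
$$v_j(x,t)=\min_{x'\in E}\big(v(x',t)+j|x-x'|\big).$$
This function is lsc and Lipschitz in $x$, and $v_j\uparrow v$ pointwise for $x\in E$. Let $(\hat x,\hat t)$ minimize $v_j+W$ on $\Sigma$, and suppose $\hat t>0$.

Since $W$ has infinite outward slope on $\partial B_{\hat t}$, the point $\hat x$ is interior to $B_{\hat t}$. Let $\hat x+h$ attain the minimum defining $v_j(\hat x,\hat t)$. Then $|h|\le\operatorname{osc}v/j$, so $\hat x+h$ is interior to $E$ for large $j$. Near $(\hat x,\hat t)$ we have $v(x+h,t)+j|h|\ge v_j(x,t)$, with equality at that point. Hence $v(\cdot+h,\cdot)+W$ has a local minimum there relative to $\{t\le\hat t\}$. The equation is translation invariant, so (V) contradicts (7).

Thus $\hat t=0$ for large $j$, and $v(x,T)+W(x,T)\ge v_j(\gamma(0),0)$. Let $j\to\infty$ and $\varepsilon\to0$. ∎

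**Proof of Theorem 1(a).** Take $\gamma\equiv y$, $\theta(t)=t/b$ and $T<t_y$. The balls lie in $\Omega$, and the integral equals $4a\Theta(T/b)$. Apply Lemma 6 to all upper functions and use (4):
$$u(\cdot,T)\ge u_0(y)-5a\,\Theta(T/b)\ge u_0(y)-5a\,U(d(y)/a)\quad\text{on }\overline B\big(y,a\,r(T/b)\big).$$
As $T\uparrow t_y$ the radius tends to $d(y)$, which proves the first assertion. The second follows from $aU(z/a)\le\max\{a,1\}U(z)$. ∎

**Proposition 7 (global Harnack inequality).** If $\Omega$ is $C^{1,1}$, there is $C\ge1$, independent of $v$, such that
$$v(x,t)\ge v(y,\tau)-K_C(x-y,t-\tau)\qquad\text{for }x,y\in\Omega,\ 0\le\tau<t<T'.$$

*Proof.* Choose $\rho_1>0$ so small that $d$ is $C^{1,1}$ on $\{d<4\rho_1\}$. For $0<\rho\le\rho_1$ consider
$$\Pi(x)=x+\big(\rho-d(x)/2\big)_+Dd(x).$$
This map sends $\Omega$ into $\{d>\rho\}$, moves points by at most $\rho$, and is Lipschitz uniformly in $\rho$. Since $\Omega$ is a bounded Lipschitz domain, $y$ and $x$ are joined in $\Omega$ by a path of length at most a constant times $|x-y|$. Apply $\Pi$ to this path and inscribe a fine polygon. We get a polygonal path in $\{d>\rho\}$ from $y'=\Pi(y)$ to $x'=\Pi(x)$, of length at most $C_\Omega|x-y|$.

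By a time shift assume $\tau=0$, and call the final time $T$. Put
$$\theta_1=\min\{T/(2b),\ r^{-1}(\rho_1/a)\},\qquad\rho=a\,r(\theta_1),\qquad\theta(t)=\min\{t/b,\theta_1\}.$$

For $0\le t\le b\theta_1$ let
$$\gamma(t)=y+(y'-y)\,\frac{r(t/b)}{r(\theta_1)}.$$
Then $B_t$ is the image of $\overline B(y',\rho)$ under a contraction centered at $y\in\overline B(y',\rho)$, so $B_t\subset\Omega$. Moreover $3|\gamma'|\le r'(\theta)/2$, so $L(3|\gamma'|)\le m(\theta)$ by (5).

For $b\theta_1\le t\le T$ let $\gamma$ traverse the polygon at constant speed. This speed is at most $2C_\Omega|x-y|/T$. Again $B_t\subset\Omega$, and $x\in B_T$.

Lemma 6 now gives
$$v(y,0)-v(x,T)\le(a+b)\Theta(\theta_1)+T\,m(\theta_1)+T\,L\big(6C_\Omega|x-y|/T\big).$$
The first two terms sum to at most $2T\,\Theta(\theta_1)/\theta_1$. By the choice of $\theta_1$ and the concavity of $\Theta$, this is at most $C(\Theta(T)+T)$. ∎

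Apply Proposition 7 with $\tau=0$ to all upper functions. Since $K_C$ is continuous and $u\ge0$, this proves the **lower bound in Theorem 2**.

## 4. Stationary barriers

From now on $\Omega$ has exterior tangent balls of radius $\rho_0\le1$. Fix $x_0\in\partial\Omega$, let $B(x_1,\rho_0)$ be the exterior ball at $x_0$, and put $z(x)=|x-x_1|-\rho_0$. In $\Omega$ we have $d(x)\le z(x)\le|x-x_0|\le\ell$. For $w$ increasing and concave,
$$F\big(D^2[w(z)]\big)\le\lambda w''+(n-1)\Lambda w'/\rho_0. \tag{8}$$

**Proof of Theorem 1(b) and (c).** Let $\delta_1=\lambda/\big(\kappa+(n-1)\Lambda/\rho_0\big)$. Let $w_j$ solve
$$\delta_1w''=-\big(g(w')+w'\big),\qquad w(0)=0,\qquad w'(0)=j.$$
Explicitly,
$$z=\delta_1\int_{w_j'(z)}^j\frac{d\sigma}{g(\sigma)+\sigma},\qquad w_j(z)=\delta_1\int_{w_j'(z)}^j\frac{\sigma\,d\sigma}{g(\sigma)+\sigma}. \tag{9}$$
It is increasing and concave on $[0,\infty)$. By (8) and $(f_+)$, $w_j(z(x))$ is a stationary supersolution.

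(b) Under (I) we may take $j=\infty$. By (2), $g(\sigma)+\sigma\le2g(\sigma)$ for large $\sigma$. Hence $w_\infty'(z)\ge U'(2z/\delta_1)$ for small $z$. It follows that $w_\infty\ge cU$ on $[0,\ell]$ for some $c>0$. If $u_0\le cU(d)$, then $w_\infty(z(x))$ is an upper function, so $u^*(x_0,t)=0$ for all $t$.

(c) If (I) fails, then $\int^\infty\sigma\,d\sigma/(g+\sigma)=\infty$. Otherwise (2), applied to $g(\sigma)+\sigma$, would give $g(\sigma)\ge\sigma$ for large $\sigma$, and (I) would follow.

From (9) and $w_j(z)\ge zw_j'(z)$ we then get $w_j(z)\to\infty$ as $j\to\infty$, for each $z>0$. Given $\varepsilon>0$, choose $z_0>0$ with $u_0\le\varepsilon$ on $\{d\le z_0\}$, and then $j$ with $w_j(z_0)\ge\max u_0$. Now $\varepsilon+w_j(z(x))$ is an upper function, so $u^*(x_0,t)\le\varepsilon$. ∎

**Remark.** Monotonicity of $g$ cannot be dropped. Let $\Omega$ be the unit ball, $n\ge2$, and $f(\xi)=g(|\xi|)$. By inserting narrow dips in $s^3$, one obtains a continuous $g$ satisfying (I) with $g(s_j)\le(n-1)\lambda s_j$ for some $s_j\to\infty$. For every $\varepsilon>0$, the function $\varepsilon+s_j(1-|x|)$ is then an upper function for large $j$. So no datum loses the boundary condition.

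We need one more barrier. Suppose $f(\xi)\le\kappa'|\xi|$ for $|\xi|\le1$, as holds in Theorems 2 and 3. Put
$$\nu=\frac{1+\kappa'+(n-1)\Lambda/\rho_0}{\lambda},\qquad\chi(x)=\frac{1-e^{-\nu z(x)}}{\nu},\qquad\mu_0=e^{-\nu\ell}.$$
By (8),
$$-F(D^2\chi)-f(D\chi)\ge\mu_0,\qquad0\le\chi(x)\le|x-x_0|\quad\text{in }\Omega. \tag{10}$$

## 5. The upper bound in Theorem 2

**Proposition 8.** Assume (I), $(f_+)$, and that $g$ is convex. There is $c\in(0,1]$ with the following property. For each $x_0\in\partial\Omega$ and $t_0>0$ there is a bounded continuous $V\ge0$ on $\overline\Omega\times[0,2t_0)$ which is a supersolution in $\Omega\times(0,2t_0)$ and satisfies
$$V(x_0,t_0)=0,\qquad V(y,0)\ge K_c(x_0-y,t_0)\quad\text{for }y\in\overline\Omega.$$

This completes the proof of Theorem 2. Indeed, with $A=\max_y[u_0(y)-K_c(x_0-y,t_0)]_+$, the function $A+V$ is an upper function. Hence $u^*(x_0,t_0)\le A$.

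*Proof.* Set
$$N=n\Lambda+2\kappa,\qquad\delta=\frac{\lambda}{5N}<1,\qquad\omega=\frac{2N}\delta>1,$$
and define $t_1$ by $r(2\omega t_1)=\rho_0$.

Suppose first that $t_0\ge t_1$. Take $V=\chi+\mu_0(t_0-t)_+$, which is a supersolution by (10). By concavity of $\Theta$ and convexity of $L$, for small $c$ we have
$$K_c(x_0-y,t_0)\le c\,t_0\big(\Theta(t_1)/t_1+1+L(\ell/t_1)\big)\le\mu_0t_0.$$
This settles that case. From now on let $t_0<t_1$.

*Step 1: reduction to one variable.* Put
$$\theta_0=2\omega t_0,\qquad m_0=m(\theta_0),\qquad\rho=r(\theta_0)=R(m_0)\le\rho_0.$$
Take the exterior ball $B(x_2,\rho)$ at $x_0$. In this proof let $z=|x-x_2|-\rho$, which is positive in $\Omega$.

By (3) and $\rho\le1$, we have $s\le s/\rho\le g(s)+m_0$ for all $s\ge0$. So at any point where a $C^2$ function $\Phi(z)$ has $\Phi'=s\ge0$, hypothesis $(f_+)$ gives
$$F(D^2\Phi)+f(D\Phi)\le\Lambda(\Phi'')_+-\lambda(\Phi'')_-+(N-\Lambda)\big(g(s)+m_0\big). \tag{11}$$

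*Step 2: the barrier.* For $0\le t<2t_0$ let
$$V=Y(z,t)+e(t)+Z(z-\rho,t),$$
where $Y(z,0)=0$ and
$$
\begin{aligned}
Y(z,t)&=\delta\,\Theta(\omega t)-\delta\,\psi_{m(\omega t)}\big((r(\omega t)-z/\delta)_+\big),\\
e(t)&=\tfrac\delta2\big(\Theta(\omega t_0)-\Theta(\omega t)\big)_+,\\
Z(\zeta,t)&=\max_{s\ge0}\big[\zeta s-P_{m_0}(s)-N(3t_0-t)\,g(s)\big].
\end{aligned}
$$
All three terms are continuous and nonnegative. We have $Y(0,t)=0$, $e(t_0)=0$, and $Z(\zeta,t)=0$ for $\zeta\le0$. Hence $V(x_0,t_0)=0$. The left derivative of $e$ is at least $-Nm(\omega t)$.

The expression defining $Z$ is strictly concave in $s$ and tends to $-\infty$. Its maximizer $s=s(\zeta,t)$ is therefore unique and continuous, and $Z_t=Ng(s)$.

Fix $(\zeta,t)$ and put $\bar\zeta=\zeta-P_{m_0}'(s)$. Since $g$ is convex and $P_{m_0}$ is differentiable, the same $s$ maximizes $s'\mapsto\bar\zeta s'-N(3t_0-t)g(s')$ on $[0,\infty)$. Splitting the maximum defining $Z$ gives, for $\zeta'$ near $\zeta$,
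$$Z(\zeta',t)\le\psi_{m_0}\big(|\zeta'-\bar\zeta|\big)+\bar\zeta s-N(3t_0-t)g(s), \tag{12}$$
with equality at $\zeta'=\zeta$. The right side is $C^2$ in $\zeta'$. At $\zeta'=\zeta$ its first derivative is $s$ and its second derivative is $g(s)+m_0$.

*Step 3: $V$ is a supersolution.* Fix $(x,t)$ with $t>0$, write $m=m(\omega t)\ge m_0$, and let $\partial_t^-$ denote the left derivative. It suffices to find a $C^2$ function $\Phi(z)$ touching $V(\cdot,t)$ from above at $x$ such that
$$F(D^2\Phi)+f(D\Phi)\le\partial_t^-V.$$
Indeed, a test function $\phi$ touching $V$ from below at $(x,t)$ has $D\phi=D\Phi$, $D^2\phi\le D^2\Phi$ and $\phi_t\ge\partial_t^-V$.

Suppose $z<\delta r(\omega t)$. Then $z<\rho$, so $Z$ vanishes nearby. Take $\Phi=V(\cdot,t)$ and $s=\Phi'$. We have $\Phi''=-(g(s)+m)/\delta$ and $\lambda/\delta=5N$, so (11) gives
$$F(D^2\Phi)+f(D\Phi)\le-4N\big(g(s)+m\big).$$
Since $\partial_m\psi_m\ge0$, $m'<0$ and $\delta\omega=2N$, inequality (5) gives
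$$\partial_t^-V\ge2Nm-2N\,s\,r'(\omega t)-Nm\ge-4N\big(g(s)+m\big).$$

Suppose instead that $z\ge\delta r(\omega t)$. Then $Y(\cdot,t)$ is maximal at $z$, and $Y(z,t')=\delta\Theta(\omega t')$ for $t'\le t$. Let $s=s(z-\rho,t)$. By (12), $V(\cdot,t)$ is touched from above by some $\Phi$ with $\Phi'=s$ and $\Phi''=g(s)+m_0$. By (11),
$$F(D^2\Phi)+f(D\Phi)\le N\big(g(s)+m_0\big)\le2Nm-Nm+Ng(s)\le\partial_t^-V .$$

*Step 4: initial values.* Let $y\in\overline\Omega$ and $h=|y-x_0|$, so that $z\ge h-2\rho$. Use $P_{m_0}(s)\le\rho s$, and then (6) at time $\theta_0$. With $C_1=3N+16\omega$,
$$Z(z-\rho,0)\ge\sup_{s\ge0}\big[(h-4\rho)s-3Nt_0\,g(s)\big]\ge C_1t_0\,L\Big(\frac h{C_1t_0}\Big)-8\,\Theta(\theta_0).$$
By concavity, $e(0)\ge\frac\delta4\Theta(\theta_0)$. Since $Z\ge0$, we may replace $Z$ by $\frac\delta{64}Z$ in a lower bound. Using $C_1\ge1$ and the convexity of $L$, we get
$$V(y,0)\ge\frac\delta8\,\Theta(t_0)+t_0\,L\Big(\frac{\delta h}{64\,C_1t_0}\Big).$$
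Finally $t_0\le t_1\Theta(t_0)/\Theta(t_1)$ by concavity. So the right side is at least $K_c(x_0-y,t_0)$ for a small $c$ independent of $x_0$ and $t_0$. ∎

## 6. Proof of Theorem 3

By Proposition 7 there is $C_0$ such that every bounded lsc supersolution satisfies
$$\inf_\Omega v(\cdot,t)\ge\sup_\Omega v(\cdot,\tau)-C_0\qquad\text{whenever }\tfrac12\le t-\tau\le3. \tag{13}$$
By (10), $\mu_*\ge\mu_0>0$. Let $\mu>0$ be admissible, with function $\varphi$. Applying (13) to $\varphi-\mu t$ gives $\mu+\operatorname{osc}\varphi\le C_0$. Hence $\mu_*\le C_0$, and we may normalize $0\le\varphi\le C_0$.

*Upper bounds.* Let $0<\mu<\mu_*$. Then $v_1=\varphi+(M-\mu t)_+$ is an upper function. Letting $\mu\uparrow\mu_*$ gives
$$u\le C_0+(M-\mu_*t)_+. \tag{14}$$

Put $T_0=M/\mu$ and
$$v_2=\chi+\big(C_0+1-\mu_0(t-T_0)\big)_+.$$
By (10), $v_2$ is a supersolution. Also $v_1\le v_2$ for $T_0\le t\le T_0+1/\mu_0$. So the function equal to $v_1$ for $t\le T_0$ and to $\min\{v_1,v_2\}$ for $t>T_0$ is an upper function. Therefore
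$$u(x,t)\le\chi(x)\le|x-x_0|\qquad\text{for }t\ge M/\mu+(C_0+1)/\mu_0.$$
Choose $x_0$ nearest to $x$ and let $\mu\uparrow\mu_*$. This proves assertion 3.

*Lower bound.* Let $v$ be an upper function defined at a time $t>3$, and let $\mu>\mu_*$. We claim that
$$\sup_\Omega v(\cdot,t-1)+\mu(t-1)\ge\inf_\Omega v(\cdot,1)+\mu. \tag{15}$$
Suppose not. The function
$$\varphi(x)=\min_{1\le\tau\le t-1}\big(v(x,\tau)+\mu\tau\big)$$
is bounded and lsc, and the minimum is never attained at $\tau=1$.

Let $\phi\in C^2$ touch $\varphi$ from below at $\hat x$, and let $\hat\tau>1$ attain the minimum at $\hat x$. Then $v(x,\tau)-(\phi(x)-\mu\tau)$ has a local minimum at $(\hat x,\hat\tau)$ relative to $\{\tau\le\hat\tau\}$. By (V), $-\mu\ge F(D^2\phi)+f(D\phi)$ at $\hat x$. So $\mu$ is admissible, a contradiction. This proves (15).

Now apply (13), then (15), then (13) again:
$$\inf_\Omega v(\cdot,t)\ge\sup_\Omega v(\cdot,t-1)-C_0\ge\inf_\Omega v(\cdot,1)-\mu t-C_0\ge M-\mu t-2C_0 .$$
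For $\frac12\le t\le3$ the same bound follows directly from (13). Letting $\mu\downarrow\mu_*$ gives
$$u\ge M-\mu_*t-2C_0\qquad\text{for }t\ge\tfrac12.$$
This proves assertion 2. Together with $u\ge0$ and (14), it proves assertion 1. ∎

**Example.** For $u_t=u_{xx}+g(|u_x|)$ on $(-1,1)$ we have $R(\mu_*)=1$. Indeed, if $R(m)=1$, the function $-\psi_m(|x|)$ shows that $m$ is admissible. If $R(m)<1$, the regularization in Lemma 6 shows that any bounded lsc $\varphi$ is touched from below, at a point of finite slope, by a translate of $-\psi_m(|x|)$ plus a constant. Hence $\mu_*\le m$.

For $g(s)=s^p$, the time of final recovery is therefore
$$\Big(\frac{p\sin(\pi/p)}{\pi}\Big)^{p/(p-1)}\max u_0+O(1),$$
uniformly in $u_0$.

## 7. Proof of Corollary 4

**(1)** By Theorem 2 it suffices to show that, for $0<|z|\le\ell$,
$$\inf_{t>0}K_C(z,t)\le C'\,U(|z|),\qquad\inf_{t>0}K_c(z,t)\ge c'\,U(|z|).$$

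For the first bound take $\theta=r^{-1}(|z|)$ and $t=2C\theta$. By (6), $tL(C|z|/t)\le2C\Theta(\theta)$. Since $\Theta$ is concave and $\theta\le r^{-1}(\ell)$, the quantity $\Theta(t)+t$ is also at most a constant times $\Theta(\theta)$. Now use (4).

For the second bound fix $t$ and choose $s$ with $g(s)=m(t)$. Split $\int_0^{|z|}U'$ according to whether $U'\le s$. This gives
$$U(|z|)\le s|z|+\int_s^\infty\frac{\sigma\,d\sigma}{g(\sigma)}\le s|z|+2\Theta(t).$$
Also
$$cs|z|\le tL(c|z|/t)+t\,m(t)\le tL(c|z|/t)+\Theta(t).$$
Hence $c\,U(|z|)\le(3/c)\,K_c(z,t)$.

**(2)** Let $G\subset\partial\Omega$ be relatively open and $E=\partial\Omega\setminus G$. Put
$$u_0=\min\Big\{\sqrt{U(d)},\ c'\,U\big(\operatorname{dist}(\cdot,E)\big)\Big\},$$
omitting the second entry if $E=\emptyset$. By part (1), no point of $E$ lies in $\mathcal L(u_0)$.

If $x\in G$ and $y\to x$ along the inner normal, then eventually
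$$\frac{u_0(y)}{U(|x-y|)}=U(d(y))^{-1/2}\to\infty.$$
So $x\in\mathcal L(u_0)$, and $\mathcal L(u_0)=G$. In the setting of [BD], $u$ is continuous up to the boundary, so every loss set is relatively open.

**(3)** Here $T_{\rm loss}$ is the infimum of the times $t$ at which $u^*(\cdot,t)\not\equiv0$ on $\partial\Omega$. For $t\le1$,
$$K_\eta(z,t)\asymp t^{\alpha/2}\big(1+(|z|/\sqrt t)^{p'}\big).$$
By Theorem 2, there is loss at time $t\le1$ if
$$\sup_{y\in\Omega}\frac{A\,d(y)^k}{t^{\alpha/2}\big(1+(d(y)/\sqrt t)^{p'}\big)}$$
exceeds a large constant, and there is none if it is below a small constant. This supremum is comparable to $A\,t^{(\min\{k,p'\}-\alpha)/2}$, and the claim follows. ∎

**Remark.** Consider $u_t=\Delta u+|Du|^p$ in a smooth domain with $u_0\in C^1(\overline\Omega)$, and let $T(u_0)$ be the classical lifespan. By [FPS, Theorem 1.5], if $T(u_0)<\infty$, the solution with datum $2u_0$ loses the boundary condition before $T(u_0)$. Thus $T_{\rm loss}(2u_0)\le T(u_0)\le T_{\rm loss}(u_0)$. So Corollary 4(3) also gives the exact order of the gradient blow-up time.
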